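# FORBIDDEN SUBGRAPHS, FREE AMALGAMS, AND ALGEBRAIC CLOSURE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Cherlin, Shelah and Shi proved that, for a finite set of forbidden connected subgraphs, the theory of the existentially complete graphs is $\aleph_0$-categorical exactly when algebraic closure is locally finite, and that a countable universal graph then exists. We give a short proof (Theorem 3, §3). The main implication is a direct back-and-forth argument (§2), which uses no theorem of model theory.

## Introduction

Let $\mathcal C$ be a finite set of finite connected graphs. Among the countable graphs having no subgraph in $\mathcal C$, is there one which contains all the others as induced subgraphs? Such a *universal* graph exists when $\mathcal C$ is empty [Ra], or consists of a complete graph [He] or a path [KMP]. It does not exist when $\mathcal C$ consists of one incomplete 2-connected graph [FK]. The basic general result is Theorem 3 of Cherlin, Shelah and Shi [CSS]: if the algebraic closure of a finite set is always finite, then there is just one countable existentially complete $\mathcal C$-free graph, and it is universal.

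The proof in [CSS] has three stages.

1. An induction bounds the number of quantifiers needed to witness the inconsistency of two existential formulas. This gives model completeness, and then completeness, of the relevant theory.
2. A theorem of Park (see [Ba]) is used to show that the type of a finite algebraically closed set is determined by formulas with boundedly many quantifiers.
3. Types are counted, using a uniform bound on the size of algebraic closures, and the Ryll-Nardzewski theorem is applied.

Hubička and Nešetřil [HN] later gave a combinatorial proof for classes defined by forbidden homomorphisms, by expanding the language and applying Fraïssé's theorem. In that case algebraic closure is trivial.

Here we prove the full theorem, and all three stages disappear. We work throughout with one condition on a finite partial isomorphism between two graphs: *gluing the graphs along it creates no forbidden subgraph*. This condition is first order, so existential completeness can be axiomatized on sight (§1). When algebraic closure is locally finite, the maps satisfying it form a back-and-forth system (§2). The theorem follows in §3. Two textbook results, the Löwenheim–Skolem and Ryll-Nardzewski theorems, are quoted there, and only for the easy converse implications.

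Several ingredients have precedents. The axioms of §1 generalize the usual extension axioms for the graphs of Rado and Henson. Lemma 1 is a relative of Lemma 5 and Proposition 5 of [CSS] and of Neumann's separation lemma [Ne]; its proof uses the familiar $\Delta$-system argument [ER]. The device in Lemma 2, of keeping so many disjoint copies of a configuration that one must avoid a given small set, comes from Lemma 4 of [CSS]. The conclusion of Lemma 2 is a form of weak amalgamation, which is a standard source of back-and-forth arguments (see [KKKP, PT]). None of these results is assumed below.

## §1. *Extension axioms*

We fix a finite set $\mathcal C$ of finite connected graphs, each with at most $k$ vertices. We assume that each has at least two vertices, since otherwise only the empty graph is $\mathcal C$-free.

An *embedding* is an isomorphism onto an induced subgraph, and a *homomorphism* is a map taking edges to edges. Sets of vertices are identified with the graphs they induce, and $G\subseteq H$ means that $G$ is an induced subgraph of $H$.

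**Definition 1.**

1. A graph *omits* $\mathcal C$ if it has no subgraph, induced or not, isomorphic to a member of $\mathcal C$. The class of countable graphs omitting $\mathcal C$ is $\mathcal G_{\mathcal C}$. A member of this class is *universal* if every member embeds in it.
2. A graph $G\in\mathcal G_{\mathcal C}$ is *existentially complete* if, whenever $G\subseteq H\in\mathcal G_{\mathcal C}$ and $D\subseteq H$ is finite, some embedding $D\to G$ is the identity on $D\cap G$.
3. The class of existentially complete graphs is $\mathcal E_{\mathcal C}$, and its first order theory is $T^*_{\mathcal C}$.

**Definition 2.** Let $A\subseteq G$, and let $f:A\to H$ be an embedding. The *free amalgam* $G+_fH$ is obtained from disjoint copies of $G$ and $H$ by identifying each $a\in A$ with $f(a)$. We write $G+_AH$ when $f$ is an inclusion.

Both $G$ and $H$ are induced subgraphs of $G+_fH$, and no edge joins $G\setminus A$ to $H\setminus f(A)$.

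**Theorem 1.** *A graph $G\in\mathcal G_{\mathcal C}$ is existentially complete if and only if it has the following property.*

> (E) *If $A\subseteq D$ are finite graphs, $f:A\to G$ is an embedding, and $D+_fG$ omits $\mathcal C$, then $f$ extends to an embedding $D\to G$.*

*Consequently:*

1. *$\mathcal E_{\mathcal C}$ is the class of countable models of $T^*_{\mathcal C}$.*
2. *Every graph in $\mathcal G_{\mathcal C}$ embeds in a graph in $\mathcal E_{\mathcal C}$.*

*Proof:* If $G$ is existentially complete, (E) follows by taking $H=D+_fG$ in the definition. Conversely, assume (E), and let $G\subseteq H\in\mathcal G_{\mathcal C}$, with $D\subseteq H$ finite. Put $A=D\cap G$. Then $D+_AG$ is a subgraph of $H$, not necessarily induced, so it omits $\mathcal C$. Now (E) gives the required embedding.

For (1), fix $A\subseteq D$. To specify a copy of some $C\in\mathcal C$ in $D+_fG$, we first say which vertices of $C$ go into $D$, and where. There are finitely many ways to do so. We then need at most $k$ distinct vertices of $G\setminus f(A)$, with prescribed edges among themselves and to $f(A)$. So "$D+_fG$ omits $\mathcal C$" is a first order property of the tuple $f(A)$ in $G$, and (E) is expressed by a set of sentences. These belong to $T^*_{\mathcal C}$, as does the sentence saying that $\mathcal C$ is omitted. This proves (1).

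For (2), build a chain $G_0\subseteq G_1\subseteq\cdots$ in $\mathcal G_{\mathcal C}$, starting from the given graph. At stage $n$ consider one triple $(A,D,f)$ as in (E), with $f:A\to G_n$. Put $G_{n+1}=D+_fG_n$ if this omits $\mathcal C$, and $G_{n+1}=G_n$ otherwise. Up to isomorphism only countably many triples arise, so we can arrange to consider them all. The union of the chain omits $\mathcal C$ and satisfies (E). ∎

## §2. *Back and forth*

This section contains the substance of the proof.

**Definition 3.** Let $G$ be a graph and $A\subseteq G$. The *algebraic closure* $\operatorname{acl}_G(A)$ is the union of all finite subsets of $G$ defined by existential formulas with parameters in $A$. It contains $A$. We say that $\operatorname{acl}_G$ is *locally finite* if $\operatorname{acl}_G(A)$ is finite for every finite $A$.

**Theorem 2.** *If $G,H\in\mathcal E_{\mathcal C}$, and both $\operatorname{acl}_G$ and $\operatorname{acl}_H$ are locally finite, then $G\simeq H$.*

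We need two lemmas. By the first, a graph can safely be glued to itself along a finite algebraic closure. By the second, it can then be glued along that set to any graph which contains a certain finite piece of it.

**Lemma 1.** *Let $G$ omit $\mathcal C$, let $A\subseteq G$, and suppose that $B=\operatorname{acl}_G(A)$ is finite. Then $G+_BG$ omits $\mathcal C$.*

**Lemma 2.** *Let $G\in\mathcal E_{\mathcal C}$, let $B\subseteq G$ be finite, and suppose that $G+_BG$ omits $\mathcal C$. Then there is a finite $D$ with $B\subseteq D\subseteq G$ such that, for every graph $H$ omitting $\mathcal C$ and every embedding $g:D\to H$, the graph $G+_{g\restriction B}H$ omits $\mathcal C$.*

We derive the theorem before turning to the lemmas.

*Proof of Theorem 2:* Call an embedding $f:A\to H$, with $A\subseteq G$ finite, *safe* if $G+_fH$ omits $\mathcal C$. The empty map is safe, because the graphs in $\mathcal C$ are connected.

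Let $f:A\to H$ be safe, and let $c\in G$. Put $B=\operatorname{acl}_G(A\cup\{c\})$. By Lemma 1 we may apply Lemma 2 to $B$, obtaining a finite set $D\supseteq B$. Since $H$ is existentially complete and $H\subseteq G+_fH\in\mathcal G_{\mathcal C}$, the map $f$ extends to an embedding $g:D\to H$. By the choice of $D$, the map $g\restriction B$ is safe. It extends $f$, and its domain contains $c$.

By symmetry, $f$ also has a safe extension with any given vertex of $H$ in its range. Alternating these two steps along enumerations of $G$ and $H$, we obtain a chain of partial isomorphisms whose union is an isomorphism. ∎

*Proof of Lemma 1:* The set $B$ is a finite union of sets existentially definable over $A$, so it is defined over $A$ by an existential formula $\beta$. Its complement is also existentially definable over $A$: a vertex lies outside $B$ exactly when $\beta$ has $|B|$ distinct solutions, all different from that vertex.

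Suppose that some $C\in\mathcal C$ is a subgraph of $G+_BG$. Partition its vertices as $P\cup X\cup Y$, where $P$ is the part in $B$, and $X$ and $Y$ are the remaining parts in the two copies of $G$. No edge joins $X$ to $Y$.

Call a homomorphism $h:C\to G$ a *folding* if $h^{-1}(B)=P$ and $h$ is injective on each of $P\cup X$ and $P\cup Y$. The natural map $G+_BG\to G$ restricts to a folding. The *overlap* of a folding $h$ is the set $h(X)\cap h(Y)$. It is nonempty, for otherwise $h$ would be injective, whereas $G$ omits $\mathcal C$. Call a folding *minimal* if its overlap has the least possible size.

Choose $x\in X$ for which the set
$$Z=\{h(x):\ h\text{ is a minimal folding and }h(x)\in h(Y)\}$$
is nonempty. By the first paragraph, $Z$ is existentially definable over $A$; minimality just prescribes the size of the overlap, which is a quantifier-free condition on the values of $h$. As $Z$ is disjoint from $B=\operatorname{acl}_G(A)$, it is infinite.

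Take minimal foldings $h_0,h_1,\dots$ with $h_n(x)\in h_n(Y)$ and with the vertices $h_n(x)$ distinct. After passing to a subsequence and renumbering, we may suppose that for each $v\in C$ the sequence $(h_n(v))_n$ is either constant or injective. In the second case say that $v$ *moves*. Then $x$ moves, and no vertex of $P$ does, since $B$ is finite. Fix $n$ so large that $h_n(v)\notin h_0(C)$ for every moving $v$.

Let $h$ agree with $h_n$ on $P\cup X$ and with $h_0$ on $P\cup Y$. This is well defined, and it is a folding because no edge joins $X$ to $Y$. If $v\in X$ and $h(v)\in h(Y)=h_0(Y)$, then $v$ does not move, so $v\ne x$ and $h(v)=h_0(v)$. Hence
$$h(X)\cap h(Y)\ \subseteq\ \bigl(h_0(X)\cap h_0(Y)\bigr)\setminus\{h_0(x)\}.$$
As $h_0(x)$ belongs to the overlap of $h_0$, this contradicts the minimality of $h_0$. ∎

*Proof of Lemma 2:* A *copy* of a set $W\subseteq G\setminus B$ will mean its image under an embedding $B\cup W\to G$ which is the identity on $B$. Up to isomorphism over $B$ there are only finitely many graphs $B\cup W$ with $|W|\le k$. So some finite set $X_0\subseteq G\setminus B$ contains a copy of every $W\subseteq G\setminus B$ with $|W|\le k$.

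We find pairwise disjoint copies $X_0,X_1,\dots,X_k$ of $X_0$ in $G$. Given $X_0,\dots,X_i$, regard $G$ as the first factor of $G+_BG$, and let $X'$ correspond to $X_0$ in the second factor. By existential completeness, $B\cup X_0\cup\dots\cup X_i\cup X'$ embeds in $G$ with $B\cup X_0\cup\dots\cup X_i$ fixed pointwise. Let $X_{i+1}$ be the image of $X'$.

Put $D=B\cup X_0\cup\dots\cup X_k$. Let $g:D\to H$ be an embedding, where $H$ omits $\mathcal C$, and suppose that some $C\in\mathcal C$ is a subgraph of $G+_{g\restriction B}H$. Since $C$ has at most $k$ vertices, $C\cap H$ misses one of the $k+1$ disjoint sets $g(X_i)$. The rest of $C$ is a set $W\subseteq G\setminus B$ of size at most $k$, so it has a copy in $X_i$.

Send $W$ to that copy and then by $g$ into $g(X_i)$, leaving $C\cap H$ where it is. The resulting map $C\to H$ is injective. It preserves edges, because all neighbors of $W$ in $C$ lie in $W\cup B$. Thus $H$ does not omit $\mathcal C$, a contradiction. ∎

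## §3. *The theorem of Cherlin, Shelah and Shi*

It remains to express the result in terms of the theory $T^*_{\mathcal C}$.

**Definition 4.**

1. The *existential type* of a tuple in a graph is the set of existential formulas it satisfies. The set of existential types of $n$-tuples in members of $\mathcal E_{\mathcal C}$ is $S_n(T^*_{\mathcal C})$.
2. A theory is *$\aleph_0$-categorical* if it has exactly one countable model up to isomorphism.

**Fact** (Ryll-Nardzewski; see [CK, Theorem 2.3.13]). *An $\aleph_0$-categorical theory in a countable language has only finitely many complete $n$-types, for each $n$.*

This is usually stated for complete theories, but completeness is automatic here by the Löwenheim–Skolem theorem.

**Theorem 3** ([CSS, Theorem 3]). *For a finite set $\mathcal C$ of finite connected graphs, the following are equivalent.*

1. *$T^*_{\mathcal C}$ is $\aleph_0$-categorical.*
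2. *$S_n(T^*_{\mathcal C})$ is finite for every $n$.*
3. *In every model of $T^*_{\mathcal C}$, the algebraic closure of a finite set is finite.*

*When they hold, so does the following.*

4. *$\mathcal G_{\mathcal C}$ has a universal member.*

*Proof:*

$(3)\Rightarrow(1)$. By Theorem 1, the countable models of $T^*_{\mathcal C}$ are the members of $\mathcal E_{\mathcal C}$, and there is at least one. By Theorem 2 any two are isomorphic.

$(1)\Rightarrow(4)$. By Theorem 1, every graph in $\mathcal G_{\mathcal C}$ embeds in the unique member of $\mathcal E_{\mathcal C}$.

$(1)\Rightarrow(2)$. The existential type of a tuple is determined by its complete type, so the Fact applies.

$(2)\Rightarrow(3)$. Let $\bar a$ be an $n$-tuple in a model $M$ of $T^*_{\mathcal C}$. By the Löwenheim–Skolem theorem it lies in a countable elementary submodel $G$. Then $\operatorname{acl}_M(\bar a)=\operatorname{acl}_G(\bar a)$, and $G\in\mathcal E_{\mathcal C}$ by Theorem 1. If $b\in\operatorname{acl}_G(\bar a)$, then only finitely many $b'\in G$ give $(\bar a,b')$ the same existential type as $(\bar a,b)$. Since $S_{n+1}(T^*_{\mathcal C})$ is finite, so is $\operatorname{acl}_G(\bar a)$. ∎

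**Remarks**

1. Condition (3) was used only for members of $\mathcal E_{\mathcal C}$, and only for existential formulas. If algebraic closure is defined using all formulas, the resulting condition implies (3). It also follows from (1), by the last argument above applied to complete types. So the theorem holds with either definition.

2. We never needed a bound on $|\operatorname{acl}(A)|$ in terms of $|A|$. For a general theory, local finiteness in all models does not provide one: consider an equivalence relation with infinitely many classes of each finite size. In the present setting such a bound follows afterwards from (2).

**Example 1.** Let $\mathcal C$ consist of the star with three edges. The members of $\mathcal E_{\mathcal C}$ are the countable 2-regular graphs with infinitely many cycles of each length [CSS, Example 4]. Algebraic closure is locally finite only in the one with no infinite component. Thus Theorem 2 has content even when the conditions of Theorem 3 fail.

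**Example 2.** Suppose that $\mathcal C$ is closed under homomorphic images, as in [CSS, Theorem 4]. If $G$ omits $\mathcal C$, then so does $G+_BG$ for every $B$, since it maps homomorphically to $G$. In the proof of Theorem 2 we may then take $B=A\cup\{c\}$. So in this case Theorem 1 and Lemma 2 already give the $\aleph_0$-categorical universal graph.
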